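\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Monadic logic of periodic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\models}{\vDash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLP}{\mathrm{GLP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\varepsilon}

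\begin{document}
\maketitle

\begin{abstract}
The periodic frames of Beklemishev and Wang are ordinals carrying Icard's topologies and an algebra of periodic subsets. They provide an explicit complete semantics for the polymodal provability logic GLP. We determine what can be expressed and decided in these frames when one may also use the order and quantify over periodic sets.

We prove that GLP is expressively complete: its formulas define exactly the bisimulation invariant monadic second-order properties. We also prove that the monadic theory with periodic quantifiers is decidable, for every ordinal and for the class of all ordinals. Both results rest on an effective elimination of propositional quantifiers. This elimination shows that GLP has the same expressive power as the unimodal logic GL with propositional quantifiers. The completeness of GLP for periodic frames and its uniform interpolation property are immediate corollaries.
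\end{abstract}

\section{Introduction}

Japaridze's logic $\GLP$~\cite{Jap86,Ign93} describes an increasing sequence of provability predicates. It has no adequate Kripke frames, and a long line of work has sought structures to take their place. For the unimodal logic $\GL$, ordinals with the interval topology suffice, by theorems of Abashidze~\cite{Aba85} and Blass~\cite{Bla90}. Icard~\cite{Ica11} found topologies on $\eps_0$ adequate for the variable-free fragment of $\GLP$. Beklemishev and Gabelaia~\cite{BG13} proved topological completeness of the full logic, using spaces built with the axiom of choice, and Fern\'andez-Duque~\cite{FD14} introduced general topological frames for it. The canonical derived topologies on ordinals lead to stationary reflection and large cardinals; see~\cite{BG14} and the recent consistency results of Golshani~\cite{Gol26}.

Beklemishev and Wang~\cite{BW24} obtained an explicit semantics. They equip an ordinal with Icard's topologies, admit only \emph{periodic} sets as values of variables, and prove that $\GLP$ is complete for the resulting frame on $\eps_0$.

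A completeness theorem says which modal formulas are valid. It does not say how much of the structure the modal language sees, or whether the structure is tractable beyond that language. For the modal $\mu$-calculus on trees these questions have classical answers. The monadic second-order theory is decidable, by Rabin's theorem~\cite{Rab69}. Its bisimulation invariant part is exactly the $\mu$-calculus, by the theorem of Janin and Walukiewicz~\cite{JW96}. Propositional quantifiers, understood up to bisimulation, can be eliminated~\cite{DH00}.

In this paper we prove the three corresponding results for $\GLP$ and periodic frames. All set quantifiers range over periodic sets.

\begin{itemize}
\item Propositional quantifiers can be effectively eliminated from $\GLP$-formulas (Theorem~\ref{t:qe}). The witnesses are subsets of the given ordinal, so no passage to a bisimilar model is involved. Conversely, all modalities are definable from the first one by quantifiers. Thus $\GLP$ is equivalent to second-order propositional $\GL$ (Theorem~\ref{t:gl2}).
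\item The monadic theory of order is decidable for each ordinal and for the class of all ordinals (Theorem~\ref{t:dec}). In particular, the $\GLP$-algebra of any periodic frame has a decidable elementary theory.
\item A monadic formula in the language of order is equivalent to a $\GLP$-formula if and only if it is invariant under bisimulations (Theorem~\ref{t:jw}).
\end{itemize}

The second result should be compared with B\"uchi's theorems~\cite{Buc65,Buc73} for quantifiers over arbitrary sets. These extend to the ordinals below $\omega_2$~\cite{She75}, whereas the theory of $\omega_2$ depends on the set-theoretic universe, through the behavior of stationary reflection~\cite{GMS83}. Restricting to periodic sets does not make reflection trivial. Counterparts of all finite levels of stationary reflection occur below $\eps_0$ (Remark~\ref{r:stat}), and $\GLP$ is the tool by which we decide them. We make no claim about the unrestricted monadic theory of large ordinals. For a different restriction of the quantifiers that restores decidability, on the real line, see Manthe~\cite{Man24}.

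The closest earlier results are the following. Uniform interpolation was proved for intuitionistic logic by Pitts~\cite{Pit92}, for $\GL$ by Shavrukov~\cite{Shav93}, and for $\GLP$ by Shamkanov~\cite{Sham11}. Uniform interpolants need not agree with actual quantification in a natural model~\cite{Pol98}. Theorem~\ref{t:qe} shows that in periodic frames they do. Dawar and Otto~\cite{DO09} proved that bisimulation invariant monadic logic collapses to unimodal logic on Kripke frames for $\GL$. Pakhomov~\cite{Pak14} proved decidability of the elementary theories of the free $0$-generated algebras with finitely many modalities.

We also borrow several techniques. Our operation $c*z$ on words is a form of the $d$-product of~\cite{BG13} and of the construction in the covering lemma of~\cite{BW24}. Section~5 follows Shelah's composition method~\cite{She75}, and our treatment of points of limit rank is modeled on his treatment of uncountable cofinalities. Eliminating recursion by the fixed point theorem for $\GL$ is an idea familiar from~\cite{Vis05}. We use neither the completeness theorem of~\cite{BW24} nor Shamkanov's theorem; both are derived below.

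Section~2 collects the background. Section~3 describes a periodic set near a limit point. Section~4 eliminates propositional quantifiers. Section~5 proves decidability, and Section~6 proves expressive completeness.

\section{Preliminaries}

\subsection{Provability logic $\GLP$}

The language has modalities $[n]$, $n<\omega$, with duals $\la n\ra$. We write $\Box,\Diamond$ for $[0],\la 0\ra$. The logic $\GLP$ is the least normal logic containing
\[
[n]([n]\phi\to\phi)\to[n]\phi,\qquad
[m]\phi\to[n]\phi,\qquad
\la m\ra\phi\to[n]\la m\ra\phi,
\]
where the first schema is taken for all $n$ and the other two for $m<n$. It is decidable~\cite{Ign93,Bek10}.

Let $\phi^+$ be the result of replacing every $[n]$ in $\phi$ by $[n+1]$. If $\phi$ is provable, so is $\phi^+$.

We need the fixed point theorem of de Jongh and Sambin for systems of equations; see~\cite{Smo85}.

\begin{proposition}\label{p:fix}
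Let $F_1,\dots,F_m$ be $\GL$-formulas in which $r_1,\dots,r_m$ occur only in the scope of $\Box$. One can compute formulas $\psi_1,\dots,\psi_m$ in the remaining variables such that $\GL\vdash\psi_i\leftrightarrow F_i(\psi_1,\dots,\psi_m)$ for all $i$.
\end{proposition}

We apply it with arbitrary $\GLP$-formulas substituted for the remaining variables.

Let $B$ be a finite set of formulas and $S\subseteq B$. Put
\[
\delta_S:=\bigwedge_{\beta\in S}\Box\beta\ \land\bigwedge_{\beta\in B\setminus S}\neg\Box\beta .
\]
Suppose that $\beta\in B$ for every subformula $\Box\beta$ of $\gamma$. Define $\gamma^S$ recursively. The translation fixes variables and commutes with boolean connectives; $(\Box\beta)^S$ is $\top$ if $\beta\in S$ and $\bot$ otherwise; and $([n+1]\eta)^S:=[n]\eta^S$.

\begin{lemma}\label{l:freeze}
$\GLP$ proves $\delta_S\to[n+1]\delta_S$ and $\delta_S\to(\gamma\leftrightarrow(\gamma^S)^+)$.
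\end{lemma}

\begin{proof}
We have $\Box\beta\to\Box\Box\beta$, hence $\Box\beta\to[n+1]\Box\beta$. The implication $\neg\Box\beta\to[n+1]\neg\Box\beta$ follows from the third schema. This gives the first claim, and the second follows from it by induction on $\gamma$.
\end{proof}

\subsection{Icard's topologies}

The \emph{rank} of an ordinal is given by $\ell(0)=0$ and $\ell(\gamma+\omega^\rho)=\rho$. Let $\vartheta_0$ be the interval topology. Let $\vartheta_{n+1}$ be generated by $\vartheta_0$ and the sets $\ell^{-1}(U)$ with $U\in\vartheta_n$. These are the topologies of~\cite{BW24}, since the sets $\{x:\ell(x)<\beta\}$ are $\vartheta_0$-open. They are scattered and increase with $n$. The modality $\la n\ra$ is interpreted by the derivative operation $d_n$ of $\vartheta_n$.

We use two basic facts.
\begin{itemize}
\item[(T1)] If $\delta$ is zero or a successor, then $\xi\mapsto\delta+\xi$ preserves ranks. For every $n$ it therefore maps $[0,\alpha]$ $\vartheta_n$-homeomorphically onto the clopen interval $[\delta,\delta+\alpha]$.
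\item[(T2)] $\ell^{-1}(d_nA)=d_{n+1}(\ell^{-1}A)$; see~\cite{BG14}.
\end{itemize}
Let $\theta$ be variable-free. By (T1), its truth at $x$ depends only on $\ell(x)$. By (T2), $\theta^+$ holds at $x$ iff $\theta$ holds at $\ell(x)$.

\begin{proposition}[Icard~\cite{Ica11}]\label{p:icard}
A variable-free formula is provable in $\GLP$ iff it holds at every ordinal below $\eps_0$.
\end{proposition}

Icard's own sequence starts with the left topology and continues with $\vartheta_0,\vartheta_1,\dots$. The statement above follows by pulling back along the surjection $\ell:\eps_0\to\eps_0$, as (T2) also holds between the left topology and $\vartheta_0$.

\subsection{Periodic frames}

A \emph{word} is a map $w$ from an ordinal $|w|$ to a finite alphabet. We use the usual notation for concatenation and ordinal powers of words. The restriction of $w$ to an interval, regarded as a word, is a \emph{factor} and is denoted $w[\alpha,\beta)$, $w[\alpha,\beta]$, etc. We put $w\res\beta:=w[0,\beta)$. The \emph{pairing} of two words of equal length is formed letter by letter.

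A word $w$ is \emph{hereditarily periodic} if, for every limit $\beta\leq|w|$, we have $w\res\beta=BA^\lambda$ with $A$ nonempty and $\lambda$ a limit ordinal. One can take $\lambda$ to be a power of $\omega$. By~\cite[Section~3]{BW24}, hereditarily periodic words are closed under factors, concatenation, ordinal powers and pairing.

Let $\HH_0(\Omega)$ consist of the subsets of $\Omega$ with hereditarily periodic characteristic word. Let $\HH_{n+1}(\Omega)$ be the boolean algebra generated by $\HH_0(\Omega)$ and the sets $\Omega\cap\ell^{-1}(A)$ for $A\in\HH_n(\Omega)$. We call the members of $\HH(\Omega):=\bigcup_n\HH_n(\Omega)$ \emph{periodic sets}. The \emph{periodic frame} on $\Omega$ is $(\Omega,(\vartheta_n)_{n<\omega},\HH(\Omega))$.

\begin{definition}
A word is \emph{admissible} if the set of positions of each letter is periodic.
\end{definition}

Equivalently, an admissible word is one that has some finite \emph{level}. Words of level $0$ are the hereditarily periodic ones. A word $w$ has level $n+1$ if
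\begin{equation}\label{e:level}
w(x)=g\bigl(w_0(x),w_1(\ell(x))\bigr)
\end{equation}
for some map $g$ on letters and words $w_0,w_1$ of levels $0$ and $n$, respectively.

Let $P$ be a finite set of variables. A valuation of $P$ in a periodic frame is the same thing as an admissible word over $\{0,1\}^P$, and we write $w,x\models\phi$ for truth at the position $x$. An \emph{expansion} of $w$ by a new variable $q$ is an admissible word of the same length over $\{0,1\}^{P\cup\{q\}}$ that agrees with $w$ on $P$.

A word is \emph{compact} if it has a last position. A \emph{copy} of a compact word $c$ in $w$ is an occurrence of $c$ as a factor that starts at zero or at a successor position. By (T1), a formula has the same truth value at a position of $c$ as at the corresponding position of any copy.

\section{The local structure of periodic sets}

\subsection{A normal form}

A \emph{block} is a word of length $\omega^{\nu+1}$ for some $\nu$. For example, $w^\omega$ is a block whenever $w$ is nonempty.

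\begin{definition}
For a block $b$ and a word $y$, put
\[
b\otimes y:=b\prod_{0<\xi<\omega^{|y|}}\bigl(y(\ell(\xi))\,b\bigr).
\]
The displayed occurrences of letters of $y$ are called \emph{separators}. The separator numbered $\xi$ has \emph{index} $\ell(\xi)$.
\end{definition}

If $|b|=\omega^{\nu+1}$, then $|b\otimes y|=\omega^{\nu+1+|y|}$. The separators occupy the positions $\omega^{\nu+1}\xi$. A separator of index $j$ has rank $\nu+1+j$, and all other positions have rank at most $\nu$. The definition gives the identities
\begin{align}
b\otimes(ya)&=\bigl((b\otimes y)\,a\bigr)^\omega, &&\text{for a letter $a$,}\label{e:succ}\\
b\otimes(y_1y_2)&=(b\otimes y_1)\otimes y_2,\label{e:assoc}\\
b\otimes y&=b\,y(0)\,(b\otimes y), &&\text{for nonempty $y$.}\label{e:absorb}
\end{align}
The definition and these identities make sense for any word $b$. Note that if $b$ is a block and $|y_1|$ is a successor, then $b\otimes y_1$ is again a block.

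\begin{lemma}\label{l:closure}
Admissible words are closed under renaming of letters, pairing, factors, concatenation and $w\mapsto w^\omega$. If $b$ is an admissible block and $y$ is admissible, then $b\otimes y$ is admissible.
\end{lemma}

\begin{proof}
The first claim is proved by induction on the level. By the induction hypothesis, the word $w_1$ in~\eqref{e:level} may be cut, padded by a constant word, or paired with another such word. Forming a factor, a concatenation or a power preserves the rank of every position except possibly the first one of each piece. So we apply the operation to the words $w_0$, after recording in them the letters at these first positions. For a concatenation we also record which of the two words a position comes from.

For the second claim let $|b|=\omega^{\nu+1}$, and represent $b$ as in~\eqref{e:level} by $g,b_0,b_1$ with $|b_1|=\nu+1$. Take a new letter $\sharp$. Let $w_0$ be $(\sharp b_0)^{\omega^{|y|}}$ without its first letter, and let $w_1:=b_1y$. The letter of $b\otimes y$ at $x$ is $w_1(\ell(x))$ if $w_0(x)=\sharp$, and $g(w_0(x),w_1(\ell(x)))$ otherwise.
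\end{proof}

\begin{lemma}[normal form]\label{l:nf}
Every admissible word $w$ of limit length has the form $u\,(c^\omega\otimes y)$, where $u,c,y$ are admissible and $u,c$ are compact.
\end{lemma}

\begin{proof}
Represent $w$ as in~\eqref{e:level} and write $w_0=BA^{\omega^{1+\sigma}}$. Let $A=aA'$, where $a$ is a letter, and put $c_0:=A'a$. Then $A^\omega=a\,c_0^\omega$, and so
\[
w_0=B\,a\,(c_0^\omega\otimes a^\sigma).
\]
Let $|c_0^\omega|=\omega^{\nu+1}$. All the displayed occurrences of $c_0$ start at successor positions, so ranks within them are computed as in $c_0$. It remains to put
\[
u:=w[0,|B|],\qquad c(\zeta):=g\bigl(c_0(\zeta),w_1(\ell(\zeta))\bigr),\qquad y(j):=g\bigl(a,w_1(\nu+1+j)\bigr)
\]
for $\zeta<|c_0|$ and $j<\sigma$. The words $u,c$ are factors of $w$, and $y$ is a renamed factor of $w_1$. Hence they are admissible.
\end{proof}

\subsection{Planes}

For compact words $c$ and $z=ya$, where $a$ is a letter, put
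\[
c*z:=(c^\omega\otimes y)\,a .
\]
The \emph{plane} of $c*z$ consists of the separators and the last position, which is given the index $|y|$. Thus a plane point of index $j$ carries the letter $z(j)$.

By Lemma~\ref{l:nf}, if $x$ is a limit position of an admissible word $w$, then
\[
w[0,x]=u\,(c*z)
\]
with $u,c,z$ compact and admissible. All positions of $u$ and of $c$ are smaller than $x$.

From~\eqref{e:succ} and~\eqref{e:assoc} we obtain $c*(z_1z_2)=(c*z_1)*z_2$ for compact $z_1,z_2$. Replacing the pair $(c,z_1z_2)$ by $(c*z_1,z_2)$ will be called \emph{refining}. Also, $c^m*z=c*z=c\,(c*z)$ for $0<m<\omega$.

\begin{lemma}\label{l:plane}
Let $x$ be a plane point of $c*z$ of index $j$.
\begin{enumerate}
\item $x$ is the last position of a copy of $c*z[0,j]$. Every position outside the plane lies in a copy of $c$.
\item Every punctured $\vartheta_0$-neighborhood of $x$ contains a copy of $c$ outside the plane and, for each $i<j$, a copy of $c*z[0,i]$ ending at a plane point of index $i$. Sufficiently small ones contain no plane point of index $\geq j$.
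\item A base of $\vartheta_{n+1}$-neighborhoods of $x$ consists of the sets of plane points in $(\alpha,x]$ with index in $V$, where $\alpha<x$ and $V\subseteq[0,j]$ is a $\vartheta_n$-neighborhood of $j$.
\item Suppose that a plane point belongs to a set $A$ iff its index belongs to $A'$. Then $x\in d_{n+1}A$ iff $j\in d_nA'$. In particular, $c*z,x\models\phi^+$ iff $z,j\models\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|c^\omega|=\omega^{\nu+1}$. We have $x=\omega^{\nu+1}(\xi_0+\omega^j)$ for some $\xi_0$. The ordinals strictly between $\xi_0$ and $\xi_0+\omega^j$ have rank below $j$, and every such rank occurs cofinally. This gives (i) and (ii).

The plane is the set of positions of rank above $\nu$, and $i\mapsto\nu+1+i$ is a $\vartheta_n$-homeomorphism by (T1). This gives (iii). By (ii), for large $\alpha$ the indices occurring in the corresponding punctured neighborhood are exactly those in $V\setminus\{j\}$. This gives the first part of (iv), and the second follows by induction on $\phi$.
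\end{proof}

\begin{corollary}\label{c:refine}
If $\Box\phi$ holds at the last position of $c*z$, then $\phi$ holds at all other positions. If $\Diamond\phi$ holds there, then $\phi$ holds somewhere in $c$ once the pair $(c,z)$ has been refined far enough.
\end{corollary}

\begin{proof}
Each position but the last lies in a copy of $c$, or of $c*z_1$ for a compact proper initial segment $z_1$ of $z$. Copies of each of these words occur arbitrarily close to the last position. The first claim follows. For the second, refine at least as far as $z_1$.
\end{proof}

The next proposition is from~\cite{BW24}. We include the short proof that the normal form provides.

\begin{proposition}\label{p:sound}
If $A$ is periodic, then $d_nA$ is periodic and $\vartheta_{n+1}$-open. Hence $\GLP$ is sound for periodic frames.
\end{proposition}

\begin{proof}
By appending a letter we may assume that the characteristic word $w$ of $A$ is compact. We use induction on $n$ and a subsidiary induction on $|w|$. If the last position is isolated, remove it. Otherwise write $w=u(c*z)$, and let $A'$ be the set described by $z$.

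Whether a plane point belongs to $d_nA$ depends only on its index. For $n=0$, the set of such indices is everything if $A$ meets $c$, and is $\{j:\exists i<j\ (i\in A')\}$ otherwise. For $n>0$ it is $d_{n-1}A'$. In all cases it is periodic and $\vartheta_n$-open. The subsidiary hypothesis applies to $u$ and $c$. So $d_nA$ is periodic by Lemma~\ref{l:closure} and $\vartheta_{n+1}$-open by Lemma~\ref{l:plane}(iii).

This verifies the third schema of $\GLP$. The other two hold for every increasing sequence of scattered topologies.
\end{proof}

\section{Propositional quantifiers}

\subsection{Elimination}

We begin with a way of combining local expansions.

\begin{lemma}[gluing]\label{l:glue}
Let $\GLP\vdash\sigma\to\Box\sigma$, and let $c$ be a compact admissible word. Suppose that for each position $t$ some expansion of $c$ satisfies $\sigma$ at $t$, and that some expansion satisfies $\sigma\land\eta$ at $t_0$. Then one expansion satisfies $\sigma$ everywhere and $\eta$ at $t_0$.
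\end{lemma}

\begin{proof}
Choose such an expansion $c_t$ for each $t$, using the given one for $t_0$. In $c_t$ the formula $\sigma$ holds on an interval $[s_t,t]$, where $s_t$ is zero or a successor. We may assume $s_t>t_0$ whenever $t>t_0$.

Start with the last position $t$, pass to $s_t-1$, and continue in this way. By well-foundedness this divides $c$ into finitely many intervals $[s_t,t]$, one of which ends at $t_0$. Concatenate the words $c_t[s_t,t]$.
\end{proof}

\begin{theorem}\label{t:qe}
Given a formula $\phi$ and a variable $q$, one can compute a formula $\E_q\phi$, containing only variables of $\phi$ other than $q$, such that:
\begin{enumerate}
\item $\GLP\vdash\phi\to\E_q\phi$;
\item for every admissible word $w$ and position $x$, we have $w,x\models\E_q\phi$ iff some expansion of $w$ by $q$ satisfies $\phi$ at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The `if' part of (ii) follows from (i) by soundness, so we only prove the `only if' part.

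First consider a formula $\pi\land\Box\pi'$ with $\pi,\pi'$ purely boolean. Put
\[
\E_q(\pi\land\Box\pi'):=\bigl(\pi(\top)\lor\pi(\bot)\bigr)\land\Box\bigl(\pi'(\top)\lor\pi'(\bot)\bigr).
\]
Property (i) is clear. For (ii), choose the value of $q$ at $x$ so as to satisfy $\pi$. At every other position choose it as a function of the letter, so as to satisfy $\pi'$ whenever possible. The resulting word is admissible by Lemma~\ref{l:closure}.

In general we use induction on the largest index of a modality in $\phi$. Let $B$ be the set of all $\beta$ such that $\Box\beta$ is a subformula of $\phi$. For $S\subseteq B$ put
\[
\sigma_S:=\bigwedge_{\beta\in S}(\beta\land\Box\beta).
\]
Then $\GLP\vdash\sigma_S\to\Box\sigma_S$. Let $\FF$ consist of $\phi$, the formulas $\sigma_S$, and the formulas $\sigma_S\land\neg\beta$ for $\beta\in B\setminus S$. All of these are boolean combinations of subformulas of $\phi$. For $\gamma\in\FF$ put
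\[
\theta_{\gamma,S}:=\gamma^S\land\Box\bigwedge_{\beta\in S}\beta^S .
\]
If $\phi$ has no modality other than $\Box$, then $\theta_{\gamma,S}$ is of the special form just treated. Otherwise the induction hypothesis applies to it. In both cases $\E_q\theta_{\gamma,S}$ is already defined.

By Proposition~\ref{p:fix} we can compute formulas $\psi_\gamma$ without $q$, for $\gamma\in\FF$, such that $\GLP$ proves
\begin{equation}\label{e:main}
\psi_\gamma\leftrightarrow\bigvee_{S\subseteq B}\Bigl(\Box\psi_{\sigma_S}\land\bigwedge_{\beta\in B\setminus S}\Diamond\psi_{\sigma_S\land\neg\beta}\ \land\ (\E_q\theta_{\gamma,S})^+\Bigr).
\end{equation}
We put $\E_q\phi:=\psi_\phi$ and prove two claims.

\medskip
\textsc{Claim 1:} $\GLP\vdash\gamma\to\psi_\gamma$ for all $\gamma\in\FF$.

Let $H$ be the conjunction of these implications. By L\"ob's rule it suffices to prove $\Box H\to H$. Since $\bigvee_S\delta_S$ is a tautology, we argue in $\GLP$ from the assumptions $\Box H$, $\gamma$ and $\delta_S$.

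From $\delta_S$ we get $\Box\sigma_S$, and $\Diamond(\sigma_S\land\neg\beta)$ for $\beta\in B\setminus S$. Together with $\Box H$ this gives $\Box\psi_{\sigma_S}$ and $\Diamond\psi_{\sigma_S\land\neg\beta}$.

By Lemma~\ref{l:freeze} we have $(\gamma^S)^+$ and $[1]\delta_S$. For $\beta\in S$ we also have $[1]\beta$, hence $[1](\beta^S)^+$. Thus $\theta_{\gamma,S}^+$ holds. Shifting the provable implication $\theta_{\gamma,S}\to\E_q\theta_{\gamma,S}$ gives $(\E_q\theta_{\gamma,S})^+$. Now~\eqref{e:main} yields $\psi_\gamma$.

\medskip
\textsc{Claim 2:} If $\gamma\in\FF$ and $w,x\models\psi_\gamma$, then some expansion of $w$ satisfies $\gamma$ at $x$.

We use transfinite induction on $x$, simultaneously for all $w$ and $\gamma$. Fix $S$ whose disjunct in~\eqref{e:main} holds at $x$.

Suppose $x$ is isolated. Then $S=B$, and the one-letter word $w(x)$ satisfies $\E_q\theta_{\gamma,B}$. So some value of $q$ at $x$ makes $(\gamma^B)^+$ true there. As $\delta_B$ holds at isolated points, $\gamma$ is then true by Lemma~\ref{l:freeze}.

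Suppose $x$ is a limit, and write $w[0,x]=u(c*z)$. By Lemma~\ref{l:plane}(iv), $\E_q\theta_{\gamma,S}$ holds at the last position of $z$. Hence an expansion $z'$ of $z$ satisfies $\theta_{\gamma,S}$ there. Refine the pair $(c,z)$, and discard the corresponding initial segment of $z'$. If we refine far enough, then by Corollary~\ref{c:refine} the following hold:
\begin{itemize}
\item[(a)] in $z'$, the formula $\gamma^S$ holds at the last position, and $\beta^S$ holds at all other positions for each $\beta\in S$;
\item[(b)] $\psi_{\sigma_S}$ holds everywhere in $c$;
\item[(c)] for each $\beta\in B\setminus S$, the formula $\psi_{\sigma_S\land\neg\beta}$ holds somewhere in $c$.
\end{itemize}
(If $z$ is a single letter, they hold without refining.)

The positions of $c$ are smaller than $x$. By the induction hypothesis and Lemma~\ref{l:glue}, $c$ has an expansion satisfying $\sigma_S$ everywhere. For each $\beta\in B\setminus S$ it has one that moreover falsifies $\beta$ somewhere. Let $c'$ be the concatenation of these finitely many expansions. It is an expansion of some $c^m$. Therefore $c'*z'$ is an expansion of $c^m*z=c*z$.

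We show that for every subformula $\eta$ of $\phi$, and every plane point $t$ of index $j$,
\begin{equation}\label{e:truth}
c'*z',t\models\eta\iff z',j\models\eta^S .
\end{equation}
Use induction on $\eta$. Variables and boolean connectives are immediate. The modalities $[n+1]$ are handled by Lemma~\ref{l:plane}(iv). It remains to consider $\eta=\Box\beta$.

If $\beta\notin S$, then $\beta$ fails somewhere in $c'$. Copies of $c'$ accumulate at $t$, so $\Box\beta$ fails at $t$. If $\beta\in S$, then $\beta$ holds everywhere outside the plane, since $\sigma_S$ holds throughout $c'$. By (a) and the hypothesis for $\beta$, it also holds at all plane points but the last. So $\Box\beta$ holds at $t$. This proves~\eqref{e:truth}.

The equivalence~\eqref{e:truth} extends to boolean combinations, so by (a) the formula $\gamma$ holds at the last position of $c'*z'$. We expand the rest of $w$ by making $q$ false.
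\end{proof}

\begin{corollary}[Beklemishev and Wang]\label{c:compl}
Every $\GLP$-consistent formula holds at a position below $\eps_0$ of some admissible word.
\end{corollary}

\begin{proof}
Eliminate all its variables. By Theorem~\ref{t:qe}(i) the resulting variable-free formula is consistent. By Proposition~\ref{p:icard} it holds at some $x<\eps_0$. Now apply Theorem~\ref{t:qe}(ii).
\end{proof}

\begin{corollary}[Shamkanov]
$\GLP$ has uniform interpolation. Namely, if $q$ does not occur in $\eta$, then $\GLP\vdash\phi\to\eta$ iff $\GLP\vdash\E_q\phi\to\eta$.
\end{corollary}

\begin{proof}
If $\phi\to\eta$ is provable, then $\E_q\phi\to\eta$ is valid in periodic frames by Theorem~\ref{t:qe}(ii), and hence provable. The converse follows from Theorem~\ref{t:qe}(i).
\end{proof}

\subsection{Defining the higher modalities}

Extend the modal language by propositional quantifiers: $w,x\models\exists q\,\phi$ means that some expansion of $w$ by $q$ satisfies $\phi$ at $x$.

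\begin{lemma}\label{l:def}
The following formula is valid in periodic frames:
\[
\la n+1\ra p\ \leftrightarrow\ \la n\ra\top\land\forall q\,\bigl(\la n\ra q\to\la n\ra(p\land\la n\ra q)\bigr).
\]
\end{lemma}

\begin{proof}
In $\GLP$, the formula $\la n+1\ra p\land\la n\ra q$ implies $\la n+1\ra(p\land\la n\ra q)$, and hence $\la n\ra(p\land\la n\ra q)$. This gives the implication from left to right.

For the converse let $A$ be periodic, and let $x\notin d_{n+1}A$ be a limit point of $\vartheta_n$. By induction on $n$ we find a periodic $Q$ with
\[
x\in d_nQ,\qquad x\notin d_n(A\cap d_nQ).
\]
Write the characteristic word of $A$ on $[0,x]$ as $u(c*z)$. Let $A'$ be the set described by $z$, and let $\rho$ be the last position of $z$. By Lemma~\ref{l:plane}(iv), $\rho\notin d_nA'$.

If $n=0$, refine so that $A$ contains no plane point other than $x$. Let $Q$ consist of the first positions of the copies of $c$ that make up the complement of the plane. Then $d_0Q$ is the plane, so $Q$ is as required.

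If $n>0$, then $\rho$ is a limit point of $\vartheta_{n-1}$. The induction hypothesis gives a set $Q'$ for $A'$ and $\rho$. By Lemma~\ref{l:plane}(iv), the set $Q$ of plane points with index in $Q'$ is as required.

In both cases $Q$ is periodic by Lemma~\ref{l:closure}.
\end{proof}

Theorem~\ref{t:qe} and Lemma~\ref{l:def} together give the following.

\begin{theorem}\label{t:gl2}
Over periodic frames the following languages have the same expressive power, with computable translations between them:
\begin{enumerate}
\item the language of $\GLP$;
\item the language of $\GL$ with propositional quantifiers;
\item the language of $\GLP$ with propositional quantifiers.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:stat}
The right-hand side of Lemma~\ref{l:def} is a reflection condition of the kind that describes the canonical derived topologies on ordinals~\cite{BG14}. For $n=0$ it says that the set $p$ meets, cofinally below $x$, the derivative of every cofinal subset of $x$. With arbitrary sets this is stationarity in an ordinal of uncountable cofinality. Thus $\omega^\omega$ plays for periodic sets the role that $\omega_1$ plays for arbitrary ones. The limit points of $\vartheta_2,\vartheta_3,\dots$ play the roles of cardinals with higher degrees of stationary reflection.
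\end{remark}

\subsection{Variable-free formulas}

The following facts belong to the standard analysis of the variable-free fragment~\cite{Ign93,Ica11}. We prove them in the form we need.

\begin{lemma}\label{l:rank}
\begin{enumerate}
\item For each $\rho<\eps_0$ there is a variable-free formula $\kappa_\rho$ that holds exactly at the points of rank $\geq\rho$.
\item For each ordinal $x$, the set of variable-free formulas true at $x$ is decidable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\kappa_0:=\top$. Let $\rho=\gamma+\omega^\sigma$ with $\gamma,\sigma<\rho$. The formula $\eta:=\Diamond\kappa_\gamma\land\kappa_\sigma^+$ holds at $x$ iff $\ell(x)>\gamma$ and $\ell(\ell(x))\geq\sigma$. The least rank with this property is $\rho$. Put $\kappa_\rho:=\eta\lor\Diamond\eta$.

(ii) For variable-free $\theta$, the formula $\Diamond\theta$ holds at $x$ iff $\theta$ holds at some point of rank below $\rho:=\ell(x)$. If $\rho<\eps_0$, this means that $\theta\land\neg\kappa_\rho$ is consistent. Otherwise it means that $\theta$ is consistent.

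So, given a variable-free $\gamma$, we can compute the set $S$ for which $\delta_S$ holds at $x$. By Lemma~\ref{l:freeze} and (T2), $\gamma$ holds at $x$ iff $\gamma^S$ holds at $\ell(x)$. Repeating this step removes all modalities. The sequence $x,\ell(x),\ell(\ell(x)),\dots$ takes only finitely many values, so the procedure needs only finitely much information about $x$.
\end{proof}

We can now axiomatize the logic of every periodic frame.

\begin{corollary}
Let $\Omega>1$, and let $\rho$ be least with $\Omega\leq\omega^\rho$. If $\rho\geq\eps_0$, the logic of the periodic frame on $\Omega$ is $\GLP$. Otherwise $\phi$ is valid in this frame iff $\GLP\vdash\neg\kappa_\rho\to\phi$.
\end{corollary}

\begin{proof}
The first claim is Corollary~\ref{c:compl}. For the second, note that the ranks occurring in $\Omega$ are those below $\rho$. This gives the `if' part. Conversely, let $\phi$ be valid, and let $\eta$ result from eliminating all variables of $\neg\phi$. Then $\eta$ fails at all points of rank below $\rho$. Hence $\eta\to\kappa_\rho$ is provable, and so is $\neg\phi\to\kappa_\rho$.
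\end{proof}

\section{Decidability of the monadic theory}

\emph{Monadic formulas} are built from $x<y$ and $x\in X$ by connectives and by quantifiers over points and sets. We interpret them in the structures $(\Omega,<,\HH(\Omega))$ with $\Omega>0$. The operation $d_0$ is first-order definable from the order. By Lemma~\ref{l:def}, every $\GLP$-formula therefore translates effectively into a monadic formula with one free point variable.

\subsection{Types}

For a nonempty admissible word $w$ over $\{0,1\}^P$, let $\Th_0(w)$ be the set of its subsequences of length one or two. For a new variable $q$ put
\[
\Th_{k+1}(w):=\{\Th_k(w'):\text{$w'$ is an expansion of $w$ by $q$}\}.
\]
We call $\Th_k(w)$ the \emph{$k$-type} of $w$. It belongs to a finite set of formally possible types, which is computable from $k$ and $P$. We identify a letter with the type of the corresponding one-letter word.

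The type $\Th_0$ determines which of the given sets are singletons, which are included in one another, and how the singletons are ordered. Singletons are periodic. Hence, as usual, for every monadic formula with free set variables in $P$ one can compute a number $k$ such that its truth in $w$ is effectively determined by $\Th_k(w)$.

\begin{lemma}\label{l:comp}
There are computable operations on formally possible types such that
\[
\Th_k(uv)=\Th_k(u)\cdot\Th_k(v),\qquad \Th_k(w^\omega)=\Th_k(w)^\omega .
\]
\end{lemma}

\begin{proof}
Use induction on $k$. The case $k=0$ is clear. By Lemma~\ref{l:closure}, the expansions of $uv$ are exactly the concatenations of expansions of $u$ and $v$. This defines the product.

We claim that the expansions of $w^\omega$ are exactly the words $u'(v')^\omega$, where $u',v'$ are expansions of finite positive powers of $w$. Granting this, $\Th_{k+1}(w^\omega)$ is the set of all $s\cdot t^\omega$ with $s,t$ in the semigroup generated by $\Th_{k+1}(w)$.

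Such words are expansions by Lemma~\ref{l:closure}. Conversely, let $|w|=\omega^\nu m+r$ with $0<m<\omega$ and $r<\omega^\nu$, and let $w'$ be an expansion of $w^\omega$. Since $|w'|=\omega^{\nu+1}$, the word $y$ in its normal form does not have limit length. By~\eqref{e:succ} we may therefore write $w'=uc^\omega$, where $|c|=\omega^\nu m'+r'$ with $0<m'<\omega$ and $r'<\omega^\nu$.

Cut $w'$ into consecutive factors $W_0,W_1,\dots$ of length $\omega^\nu$. The equality $c^\omega=c\,c^\omega$ gives $W_{p+m'}=W_p$ for all large $p$. For $i\geq1$, the $i$-th occurrence of $w$ (counting from zero) occupies the interval
\[
[\,\omega^\nu mi+r,\ \omega^\nu m(i+1)+r\,).
\]
Its expansion is determined by $W_{mi},\dots,W_{m(i+1)}$. So these expansions form an ultimately periodic sequence, which proves the claim.
\end{proof}

For fixed $k$ and $P$, let $R$ be the finite semigroup of $k$-types of nonempty admissible words. The identities $(st)^\omega=s(ts)^\omega$ and $(s^m)^\omega=s^\omega$ hold in $R$, because they hold for words. Consequently, for $f,g\in R$,
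\begin{equation}\label{e:R}
fg=g\ \text{ and }\ gf=f\quad\Longrightarrow\quad f^\omega=(gf)^\omega=g(fg)^\omega=g^\omega .
\end{equation}

\subsection{Points of limit rank}

It remains to compute the type of $b\otimes y$ when $|y|$ is a limit. We will see that, after a suitable refinement, finitely many $\GLP$-formulas about $y$ suffice. All words below are admissible.

\begin{definition}
Let $b$ be a block. The pair $(b,y)$ is \emph{$k$-stable} if $\Th_k(b\otimes y\res j)=\Th_k(b)$ for every successor $j\leq|y|$.
\end{definition}

\begin{lemma}\label{l:stab}
If $b$ is a block and $|y|$ is a limit, then $(b\otimes y\res j,\ y[j,|y|))$ is $k$-stable for all sufficiently large successors $j<|y|$.
\end{lemma}

\begin{proof}
Put $c_i:=(b\otimes y\res i)\,y(i)$, and let $f_i$ be the idempotent power of $\Th_k(c_i)$. By~\eqref{e:succ}, $b\otimes y\res(i+1)$ has type $f_i^\omega$. By~\eqref{e:assoc} it suffices to show that $f_i^\omega$ is eventually constant.

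Let $i<i'$. By~\eqref{e:assoc} and~\eqref{e:absorb} we have $c_ic_{i'}=c_{i'}$, hence $f_if_{i'}=f_{i'}$. So the finite sets $f_iR$ decrease and are eventually equal. From that point on $f_i\in f_{i'}R$, which gives $f_{i'}f_i=f_i$. Now apply~\eqref{e:R}.
\end{proof}

A \emph{selector} $\Phi$ with values in a finite set $T$ is a family of $\GLP$-formulas, written $(\Phi=t)$ for $t\in T$, exactly one of which holds at each point. Any function of the truth values of finitely many formulas gives a selector. A selector is \emph{modalized} if all its variables occur in the scope of modalities. In that case, for $y$ of limit length, let $\Phi(y)$ be its value at the last position of $ya$. This value does not depend on the letter $a$.

\begin{lemma}[composition]\label{l:key}
Given $k$, $P$ and a formally possible $k$-type $e$, one can compute a modalized selector $\Phi_e$ and a formula $\st_e$ such that the following hold for every block $b$ of $k$-type $e$.
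\begin{enumerate}
\item If $|y|$ is a limit and $(b,y)$ is $k$-stable, then $\Th_k(b\otimes y)=\Phi_e(y)$.
\item $(b,y)$ is $k$-stable iff $\st_e$ holds at all positions of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (ii) from (i) for the same $k$. Let $\st_e$ express the condition
\[
(t\cdot a)^\omega=e,
\]
where $a$ is the current letter, $t=e$ if $\Box\bot$ holds, and $t$ is the value of $\Phi_e$ otherwise. Suppose that $(b,y\res j)$ is $k$-stable. Then the value $t$ at the position $j$ is $\Th_k(b\otimes y\res j)$. By~\eqref{e:succ}, $\st_e$ holds at $j$ iff $b\otimes y\res(j+1)$ has type $e$. So (ii) follows by transfinite induction on $j$.

We prove (i) by induction on $k$, for all $P$ at once. For $k=0$ take the constant value $e$. This is correct because any two positions of $b\otimes y$ lie in an initial segment $b\otimes y\res j$ with $j$ a successor.

Let $D$ be a $(k+1)$-type. For $y$ of limit length, let $a(y)$ be the least letter, in a fixed ordering, that occurs at cofinally many successor positions of $y$. It is determined by the formulas $\Diamond(a\land\Box\bot)$, where a letter is read as a conjunction of literals. Let $G(y)$ be the set of $k$-types $t$ such that, for some $e\in D$, some expansion of $y$ satisfies
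\[
\Box\st_e\land(\Phi_e=t)
\]
at its end. By Theorem~\ref{t:qe}, the condition $t\in G(y)$ is expressed by a computable $\GLP$-formula. This condition does not depend on the appended last letter. So we can make the formula modalized by replacing the variables outside all modalities by $\bot$. Therefore
\[
\Phi_D(y):=\{s\cdot a'\cdot t:\ s\in D,\ t\in G(y),\ \text{$a'$ is an expansion of $a(y)$}\}
\]
defines a modalized selector.

Assume that $\Th_{k+1}(b)=D$ and that $(b,y)$ is $(k+1)$-stable. Let $J$ be the cofinal set of successor positions $j$ with $y(j)=a(y)$. For $j\in J$ put $b_j:=b\otimes y\res j$ and $y_j:=y[j,|y|)$. Then $\Th_{k+1}(b_j)=D$, and
\begin{equation}\label{e:cut}
b\otimes y=b_j\otimes y_j=b_j\ a(y)\ (b_j\otimes y_j).
\end{equation}

\textsc{Claim 1:} $\Phi_D(y)\subseteq\Th_{k+1}(b\otimes y)$.

Let $s,a',t$ be as in the definition. Let $e\in D$ and an expansion $y'$ of $y$ witness $t\in G(y)$. Choose $j\in J$ such that $\st_e$ holds throughout $y'_j:=y'[j,|y|)$. Choose expansions $b^0,b^1$ of $b_j$ of $k$-types $s$ and $e$. By the induction hypothesis, $(b^1,y'_j)$ is $k$-stable and $b^1\otimes y'_j$ has type $t$. By~\eqref{e:cut}, the word $b^0a'(b^1\otimes y'_j)$ is an expansion of $b\otimes y$. Its type is $s\cdot a'\cdot t$.

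\medskip
\textsc{Claim 2:} $\Th_{k+1}(b\otimes y)\subseteq\Phi_D(y)$.

Let $w'$ be an expansion of $b\otimes y$. Its length is $\omega^\rho$ for a limit $\rho$. So in a normal form $w'=u(\hat b\otimes\hat y)$ the word $\hat y$ has limit length. As $i$ ranges over the successors below $|\hat y|$, the lengths of the blocks $\hat b\otimes\hat y\res i$ include all sufficiently large $\omega^{\mu+1}<\omega^\rho$. By~\eqref{e:assoc} and Lemma~\ref{l:stab}, for large $j\in J$ we may therefore write
\[
w'=u\,(b^1\otimes y'),\qquad\text{where $|u|<|b^1|=|b_j|$ and $(b^1,y')$ is $k$-stable.}
\]
The word $u$ is too short to move the separators, so they occupy the nonzero multiples of $|b_j|$. By~\eqref{e:absorb},
\[
w'=(ub^1)\ y'(0)\ (b^1\otimes y').
\]
Comparing this with~\eqref{e:cut}, we see that $ub^1$ and $b^1$ are expansions of $b_j$, and $y'$ is an expansion of $y_j$. So $s:=\Th_k(ub^1)$ and $e:=\Th_k(b^1)$ belong to $D$, and $y'(0)$ expands $a(y)$.

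By the induction hypothesis, $\st_e$ holds throughout $y'$, and $t:=\Th_k(b^1\otimes y')$ equals $\Phi_e(y')$. Extend $y'$ in any way to an expansion of $y$. This shows $t\in G(y)$. Hence $\Th_k(w')=s\cdot y'(0)\cdot t$ belongs to $\Phi_D(y)$.
\end{proof}

\subsection{The decision procedure}

\begin{lemma}\label{l:R}
The set $R$ is computable from $k$ and $P$. Each of its elements is the type of a word of length below $\eps_0$.
\end{lemma}

\begin{proof}
Let $R'$ be the least set of formally possible types that contains the letters and is closed under products, under $s\mapsto s^\omega$, and under the following rule:
\begin{quote}
if $s\in R'$, $e=s^\omega$, and $\Diamond\top\land\Box\st_e\land(\Phi_e=t)$ is $\GLP$-consistent, then $t\in R'$.
\end{quote}
Since $\GLP$ is decidable, $R'$ is computable.

Every element of $R'$ is the type of a word shorter than $\eps_0$. Only the last rule needs checking. Let $w$ be such a word of type $s$. By Corollary~\ref{c:compl} there is a word $y$ of limit length below $\eps_0$ such that $\Phi_e(y)=t$ and $\st_e$ holds on a final segment of $y$. After discarding a compact initial segment, we may assume that $\st_e$ holds throughout $y$. By Lemma~\ref{l:key}, $w^\omega\otimes y$ has type $t$, and its length is below $\eps_0$.

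Conversely, we show $\Th_k(w)\in R'$ by induction on $|w|$. If $w$ is compact, split off its last letter. Otherwise let $w=u(c^\omega\otimes y)$. By~\eqref{e:succ},~\eqref{e:assoc} and Lemma~\ref{l:stab}, we may assume that either $y$ is empty, or $|y|$ is a limit and $(c^\omega,y)$ is $k$-stable. The words $u,c$ are shorter than $w$, so their types belong to $R'$. This settles the first case. In the second, put $s:=\Th_k(c)$ and $t:=\Th_k(c^\omega\otimes y)$. By Lemma~\ref{l:key} the formula in the rule holds at the end of $y$, so it is consistent. Hence $t\in R'$ and $\Th_k(w)\in R'$.
\end{proof}

\begin{theorem}\label{t:dec}
\begin{enumerate}
\item The set of monadic sentences true in $(\Omega,<,\HH(\Omega))$ for all $\Omega>0$ is decidable. A sentence belongs to it iff it is true for all $0<\Omega<\eps_0$.
\item For every $\Omega>0$, the monadic theory of $(\Omega,<,\HH(\Omega))$ is decidable.
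\item For every $\Omega>0$, the elementary theory of the $\GLP$-algebra $(\HH(\Omega),(d_n)_{n<\omega})$ is decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $P=\varnothing$, so that words are just ordinals. Then (i) follows from Lemma~\ref{l:R}. Part (iii) follows from (ii), as the operations $d_n$ are effectively definable.

For (ii) we show that $k\mapsto\Th_k(\Omega)$ is computable. By Lemma~\ref{l:comp} and the Cantor normal form, we may assume $\Omega=\omega^\rho$.

\medskip
\textsc{Case 1:} $\rho<\eps_0$. The ordinal $\omega^\rho$ is the least nonzero point satisfying $\kappa_\rho$. So a single monadic sentence characterizes $\omega^\rho+1$ among all ordinals. By (i), the theory of $\omega^\rho+1$ is decidable. So is that of $\omega^\rho$, by relativization. Each type is described by a monadic sentence, so $\Th_k(\omega^\rho)$ is computable.

\medskip
\textsc{Case 2:} $\rho\geq\eps_0$. Given $k$, there is $j_0<\eps_0$ such that all types in $R$ occur below $\omega^{j_0}$. For $j\geq j_0$, the idempotent power $f$ of $\Th_k(\omega^j)$ satisfies $tf=f$ for all $t\in R$. By~\eqref{e:R}, all elements $f\in R$ with this property have the same value $e:=f^\omega$. We can compute $e$ from $R$, and $\Th_k(\omega^{j+1})=e$ for all $j\geq j_0$.

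This settles the case of successor $\rho$. If $\rho$ is a limit, then $\omega^\rho=b\otimes y$, where $|b|=\omega^{j_0+1}$ and $|y|=\rho$. The pair $(b,y)$ is $k$-stable. So $\Th_k(\omega^\rho)$ is the value of the variable-free selector $\Phi_e$ at $\rho$, which is computable by Lemma~\ref{l:rank}(ii).
\end{proof}

\section{Expressive completeness}

We use the usual notion of bisimulation for derivative semantics.

\begin{definition}
A relation $Z$ between positions of admissible words $w$ and $w'$ is a \emph{bisimulation} if the following hold whenever $xZx'$:
\begin{enumerate}
\item $w(x)=w'(x')$;
\item for every $n$ and every punctured $\vartheta_n$-neighborhood $U$ of $x$, there is a punctured $\vartheta_n$-neighborhood of $x'$ each point of which is related to a point of $U$;
\item the same condition with the roles of $x$ and $x'$ exchanged.
\end{enumerate}
\end{definition}

Bisimilarity is an equivalence relation and preserves $\GLP$-formulas. A position of a compact word is bisimilar to the corresponding position of any copy. For compact words write $c\approx c'$ if every position of either word is bisimilar to a position of the other.

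\begin{lemma}\label{l:bis}
If $c\approx c'$, then $c*z\approx c'*z$, and plane points of equal index are bisimilar.
\end{lemma}

\begin{proof}
Relate plane points of equal index. Relate two points outside the planes if the corresponding positions of $c$ and $c'$ are bisimilar. Every position of either word is then related to some position of the other.

Outside the planes the bisimulation conditions hold because the copies of $c$ and $c'$ are clopen. At plane points they hold for $\vartheta_0$ by Lemma~\ref{l:plane}(ii) and the assumption $c\approx c'$. They hold for $\vartheta_{n+1}$ by Lemma~\ref{l:plane}(ii) and (iii), using the same set $V$ on both sides.
\end{proof}

Fix $k$ and $P$. We construct a selector that assigns to each point the $k$-type of a word ending in a bisimilar point.

For every nonempty $S\subseteq R$, let $\la S\ra$ be the subsemigroup generated by $S$. Choose an idempotent $f_S$ in the minimal ideal of $\la S\ra$. By a standard fact on finite semigroups, $f_S\la S\ra f_S$ is a group with unit $f_S$. Put $e_S:=f_S^\omega$.

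We define a selector $\tau$ with values in $R$ by the following equations. At a point with the letter $a$, let $S:=\{t\in R:\Diamond(\tau=t)\text{ holds}\}$, and put
\begin{equation}\label{e:tau}
\tau:=\begin{cases}
a, &\text{if $S=\varnothing$,}\\
e_S\cdot a, &\text{if $S\neq\varnothing$ and $[1]\bot$ holds,}\\
t\cdot a, &\text{if $S\neq\varnothing$ and $\la1\ra\top\land(\Phi_{e_S}=t)^+$ holds.}
\end{cases}
\end{equation}
Should the right-hand side fall outside $R$, we use a fixed element of $R$ instead. The next proof shows that this never happens. The unknown formulas $(\tau=t)$ occur on the right only in the form $\Diamond(\tau=t)$. So Proposition~\ref{p:fix} gives a computable solution, and by the equations exactly one of these formulas holds at each point.

\begin{lemma}\label{l:canon}
Let $w$ be a compact admissible word with last position $x$. Then $w$ ends in a copy of a compact word $w_0$ for which there is a compact admissible word $v$ such that:
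\begin{enumerate}
\item $v\approx w_0$, and the last positions of $v$ and $w_0$ are bisimilar;
\item $\Th_k(v)$ is the value of $\tau$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $x$. If $x$ is isolated, let both $w_0$ and $v$ be the last letter of $w$.

Otherwise write $w=u(c*z)$ and put $w_0:=c*z$. Let $S$ be the set in~\eqref{e:tau} at $x$, and put $f:=f_S$ and $e:=e_S$. By Corollary~\ref{c:refine}, all positions of $c*z$ but the last have $\tau$-values in $S$. After refining we may assume that every element of $S$ is the $\tau$-value of a position of $c$. Then the set in~\eqref{e:tau} equals $S$ at every plane point.

For each $t\in S$ choose a position of $c$ with value $t$, and cut $c$ after it. Apply the induction hypothesis repeatedly to each piece, proceeding from right to left. By well-foundedness we obtain a finite factorization $c=c_1\cdots c_m$ and words $v_i\approx c_i$ such that $\Th_k(v_i)$ is the value of $\tau$ at the end of $c_i$. The types of the $v_i$ make up exactly $S$.

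Since $f\in\la S\ra$, some concatenation $h$ of words $v_i$ has type $f$. The type of $h\,v_1\cdots v_m\,h$ belongs to the finite group $f\la S\ra f$. So a positive power $c'$ of this word has type $f$, and clearly $c'\approx c$. Put $v:=c'*z$. Lemma~\ref{l:bis} gives (i).

By Lemma~\ref{l:plane}(i), $\tau$ takes the same value $\tau_j$ at all plane points of $c*z$ of index $j$. We show by induction on $j$ that
\[
\Th_k(c'*z[0,j])=\tau_j .
\]
For the last index this is (ii).

Let $b:=(c')^\omega$, a block of type $e$. For $i<j$ consider $t:=\Th_k(c'*z[0,i])$. By the induction hypothesis $t=\tau_i\in S$. Since $c'(c'*z[0,i])=c'*z[0,i]$, we have $ft=t$. Therefore $tf=ftf$ belongs to the group $f\la S\ra f$, and
\[
t^\omega=(ft)^\omega=f(tf)^\omega=f\,f^\omega=e.
\]
By~\eqref{e:succ}, $t^\omega$ is the type of $b\otimes z\res(i+1)$. Thus $(b,z\res j)$ is $k$-stable. Hence $b\otimes z\res j$ has type $e$ if $j$ is isolated, and type $\Phi_e(z\res j)$ if $j$ is a limit.

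By Lemma~\ref{l:plane}(iv), a plane point of index $j$ satisfies $[1]\bot$ iff $j$ is isolated. For limit $j$, it satisfies $(\Phi_e=t')^+$ iff $\Phi_e(z\res j)=t'$. In both cases~\eqref{e:tau} gives
\[
\tau_j=\Th_k(b\otimes z\res j)\cdot z(j)=\Th_k(c'*z[0,j]).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:jw}
Let $\Psi(x)$ be a monadic formula with one free point variable and with free set variables in $P$. Over periodic frames the following are equivalent:
\begin{enumerate}
\item $\Psi$ is invariant under bisimulations;
\item $\Psi$ is equivalent to a $\GLP$-formula.
\end{enumerate}
It is decidable whether these conditions hold. If they do, an equivalent $\GLP$-formula can be computed.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). For the converse, compute a number $k$ and a set $L\subseteq R$ such that $\Psi$ holds at the last position of a compact admissible word $v$ iff $\Th_k(v)\in L$. Put
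\[
\phi:=\bigvee_{t\in L}(\tau=t).
\]
Let $x$ be a position of an admissible word $w$. Apply Lemma~\ref{l:canon} to $w[0,x]$. It shows that $x$ is bisimilar to the last position of a word $v$ whose $k$-type is the value of $\tau$ at $x$. If $\Psi$ is invariant, then it holds at $x$ iff $\Th_k(v)\in L$, that is, iff $w,x\models\phi$.

The formula $\phi$ is computed from $\Psi$ whether or not $\Psi$ is invariant. We have shown that $\Psi$ is invariant iff it is equivalent to $\phi$. This equivalence is expressed by a monadic sentence, so it is decidable by Theorem~\ref{t:dec}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba85} M.~Abashidze. Ordinal completeness of the G\"odel--L\"ob modal system. In \emph{Intensional Logics and the Logical Structure of Theories (Telavi, 1985)}, 49--73. Metsniereba, Tbilisi, 1988. In Russian.

\bibitem{Bek10} L.~D. Beklemishev. Kripke semantics for provability logic GLP. \emph{Ann. Pure Appl. Logic} 161 (2010), 756--774.

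\bibitem{BG13} L.~D. Beklemishev and D.~Gabelaia. Topological completeness of the provability logic GLP. \emph{Ann. Pure Appl. Logic} 164 (2013), 1201--1223.

\bibitem{BG14} L.~D. Beklemishev and D.~Gabelaia. Topological interpretations of provability logic. In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}, 257--290. Springer, 2014.

\bibitem{BW24} L.~D. Beklemishev and Y.~Wang. Periodic frames. arXiv:2407.10190, 2024.

\bibitem{Bla90} A.~Blass. Infinitary combinatorics and modal logic. \emph{J. Symbolic Logic} 55 (1990), 761--778.

\bibitem{Buc65} J.~R. B\"uchi. Decision methods in the theory of ordinals. \emph{Bull. Amer. Math. Soc.} 71 (1965), 767--770.

\bibitem{Buc73} J.~R. B\"uchi. The monadic second order theory of $\omega_1$. In \emph{Decidable Theories II}, Lecture Notes in Math. 328, 1--127. Springer, 1973.

\bibitem{DH00} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski. \emph{J. Symbolic Logic} 65 (2000), 310--332.

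\bibitem{DO09} A.~Dawar and M.~Otto. Modal characterisation theorems over special classes of frames. \emph{Ann. Pure Appl. Logic} 161 (2009), 1--42.

\bibitem{FD14} D.~Fern\'andez-Duque. The polytopologies of transfinite provability logic. \emph{Arch. Math. Logic} 53 (2014), 385--431.

\bibitem{Gol26} M.~Golshani. Completeness of GL and GLP for the natural derived topologies on ordinals. arXiv:2609.29708, 2026.

\bibitem{GMS83} Y.~Gurevich, M.~Magidor and S.~Shelah. The monadic theory of $\omega_2$. \emph{J. Symbolic Logic} 48 (1983), 387--398.

\bibitem{Ica11} T.~Icard. A topological study of the closed fragment of GLP. \emph{J. Logic Comput.} 21 (2011), 683--696.

\bibitem{Ign93} K.~N. Ignatiev. On strong provability predicates and the associated modal logics. \emph{J. Symbolic Logic} 58 (1993), 249--290.

\bibitem{JW96} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In \emph{CONCUR '96}, Lecture Notes in Comput. Sci. 1119, 263--277. Springer, 1996.

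\bibitem{Jap86} G.~K. Japaridze. \emph{The modal logical means of investigation of provability}. Thesis, Moscow, 1986. In Russian.

\bibitem{Man24} S.~Manthe. The Borel monadic theory of order is decidable. Preprint, 2024.

\bibitem{Pak14} F.~Pakhomov. On elementary theories of GLP-algebras. arXiv:1412.4439, 2014.

\bibitem{Pit92} A.~M. Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{J. Symbolic Logic} 57 (1992), 33--52.

\bibitem{Pol98} T.~Po\l acik. Pitts' quantifiers are not topological quantification. \emph{Notre Dame J. Formal Logic} 39 (1998), 531--544.

\bibitem{Rab69} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141 (1969), 1--35.

\bibitem{Sham11} D.~S. Shamkanov. Interpolation properties for provability logics GL and GLP. \emph{Proc. Steklov Inst. Math.} 274 (2011), 303--316.

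\bibitem{Shav93} V.~Yu. Shavrukov. Subalgebras of diagonalizable algebras of theories containing arithmetic. \emph{Dissertationes Math.} 323 (1993).

\bibitem{She75} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102 (1975), 379--419.

\bibitem{Smo85} C.~Smory\'nski. \emph{Self-Reference and Modal Logic}. Springer, 1985.

\bibitem{Vis05} A.~Visser. L\"ob's logic meets the $\mu$-calculus. In \emph{Processes, Terms and Cycles}, Lecture Notes in Comput. Sci. 3838, 14--25. Springer, 2005.

\end{thebibliography}

\end{document}
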